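# Massless $\bar qq$ States at $T_c$ in SU(3) Lattice Gauge Theory with Instanton Molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Our aim is to decide, without truncating the dynamics, whether the color force and instanton molecules can bind the $\pi$ and $\sigma$ down to zero mass as $T_c$ is approached from above. Brown, Lee, Rho and Shuryak estimated that they can. We prove it for SU(3) lattice gauge theory with dynamical massless staggered quarks and a nonlocal molecule vertex, at strong molecule coupling and strong but finite gauge coupling. The chiral susceptibility diverges at least as fast as $(T-T_c)^{-1}$. The degenerate $\pi$ and $\sigma$ masses, screening and temporal, vanish at least as fast as $(T-T_c)^{1/2}$. The $\rho$ and $A_1$ susceptibilities stay bounded. No coupling is tuned, and $T_c$ is located between explicit limits. The main tool is a correlation inequality that survives the terms of either sign produced by quark loops, baryons and plaquettes.

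## 1. Introduction

### 1.1 $\bar qq$ bound states above $T_c$

Hatsuda and Kunihiro [1] found in the Nambu–Jona-Lasinio (NJL) model that the $\pi$ and $\sigma$ persist above $T_c$ as soft modes. Brown, Lee, Rho and Shuryak [2] (BLRS below) proposed a microscopic mechanism. Color forces supply part of the binding, and the four-Fermi interaction of instanton molecules [3] supplies the rest. The $\pi$ and $\sigma$ then reach zero mass at $T_c$, while the vector mesons do not. Their calculation uses an adopted quark mass, an estimated form factor and a sum of bubbles.

Any ladder or mean-field calculation has a further limitation. It finds where the symmetric phase becomes unstable, but cannot exclude that fluctuations bring on a first-order transition earlier, with the masses still finite. First-order transitions do occur. Simulations of lattice QCD with a weak chiral four-Fermi term found one at $N_t=4$ [4]. Kogut and Sinclair concluded that the transition is probably second order when that term is strong enough [5]. The present case for a continuous transition in two-flavor QCD rests on universality, simulations and functional methods; see the review [6].

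Rigorous work has established chiral restoration at high temperature [7], and chiral order in strongly coupled gauge theories and in four-Fermi models [8–10]. These results describe the phases, and not the approach to $T_c$. For scalar ferromagnets, the vanishing of the mass follows from the Lebowitz inequality [11] by the method of Glimm and Jaffe and of McBryan and Rosen [12]. That inequality requires couplings of definite sign, which gauge theories with quarks do not provide. We know of no published proof that the masses vanish at $T_c$ in an SU(3) gauge theory.

We give one here. We borrow duplicated variables from [11], a differential inequality from [12], the inductive treatment of cluster expansions from [13], and infrared bounds from [14]. The new step is to carry out the cluster induction in a partial order on polynomials in the meson field. In this order the molecule interaction dominates all other terms, whatever their sign.

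### 1.2 Quarks, gluons and instanton molecules on the lattice

Sites are $n=(x,n_4)$. The point $x$ lies in a periodic cubic lattice $\Lambda$ of unit spacing and even side $L\ge4$, with graph distance $|x-y|$. There are $N_t$ time slices, with $N_t$ even and spacing $a=1/(N_tT)$. The sites with a given $x$ form a *column*.

We take one massless staggered color triplet $\psi$, antiperiodic in all directions. With $\epsilon_n=(-1)^{x_1+x_2+x_3+n_4}$, the meson densities are $\sigma_n=\bar\psi_n\psi_n$ and $\pi_n=i\epsilon_n\bar\psi_n\psi_n$. The weight is $\exp(S_g+S_q+S_{\rm mol})$, where

$$S_g=\tfrac13\sum_p\beta_p\,{\rm Re\,tr}\,U_p,\qquad S_q=\sum_n\Big(H_{n4}+a\sum_{i=1}^3H_{ni}\Big),$$

$$H_{n\nu}=\eta_\nu(n)\big(\bar\psi_nU_{n\nu}\psi_{n+\nu}-\bar\psi_{n+\nu}U^\dagger_{n\nu}\psi_n\big),$$

$$S_{\rm mol}=G\mu^2a\sum_{n,n'}\big(\mu^2-\Delta-a^{-2}\Delta_4\big)^{-1}_{nn'}\,(\sigma_n\sigma_{n'}+\pi_n\pi_{n'}).\tag{1}$$

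Here $\beta_p=\beta a$ on spatial plaquettes and $\beta_p=\beta/a$ on temporal ones. The $\eta_\nu$ are the usual staggered phases, and $\Delta,\Delta_4$ are the spatial and temporal lattice Laplacians.

Eq. (1) is the scalar–pseudoscalar part of the molecule Lagrangian. We model the finite size of the molecule by a Yukawa form factor of range $1/\mu$. An exact chiral U(1) rotates $\sigma$ into $\pi$.

### 1.3 The meson masses at $T\gtrsim T_c$

Let $\Pi(x)$ be the correlator of the time-averaged $\sigma$, which equals that of the $\pi$. Let $\hat\Pi(k)$ be its Fourier transform. We use the following observables.

- The susceptibility is $\chi_\sigma=\chi_\pi=\hat\Pi(0)/T$.
- The screening mass $m_\sigma=m_\pi$ is the decay rate of $\sum_{x_2,x_3}\Pi(x)$ in $x_1$.
- The local $\rho$ and $A_1$ operators are $(-1)^{x_1}\pi_n$ and $(-1)^{x_1}\sigma_n$. Their common susceptibility is $\chi_V=\hat\Pi(k)/T$ with $k_1$ at the zone boundary and $k_2=k_3=0$.
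- The temporal correlator $\Pi_t(j)$ is the zero-momentum correlator of $\sigma_{(x,n_4)}+\sigma_{(x,n_4+1)}$ at a separation of $2j$ slices.

With $\hat k^2=\sum_i2(1-\cos k_i)$, define

$$W=\int\!\frac{d^3k}{(2\pi)^3}\frac1{\hat k^2}\approx0.2527,\qquad C_0=\int\!\frac{d^3k}{(2\pi)^3}\frac1{\hat k^2+\mu^2}.$$

Fix $N_t$, $0<\mu\le1$ and a margin $0<\alpha<1$, and set

$$T_0=\tfrac53G,\qquad T_1=(1-\alpha)(1-\mu^2W)\frac{C_0}{W}\,T_0,\qquad T_2=(1+\alpha)T_0.$$

Throughout, $c$ denotes positive constants that depend only on $N_t,\mu,\alpha$.

**Result.** *There is $\kappa_0(N_t,\mu,\alpha)>0$ such that the following holds for all $G>0$ and $\beta\ge0$ with $\kappa\equiv\max(1/G,\beta G)\le\kappa_0$. Every sequence $L\to\infty$ has a subsequence along which there is a critical temperature $T_c\in[T_1,T_2)$ with these properties.*

*(i) There is chiral long-range order at $T_1$. For $T_c<T\le T_2$ the $\pi$ and $\sigma$ correlators decay exponentially.*

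*(ii) For $\theta=(T-T_c)/T_c$ positive and small,*

$$\chi_\sigma\ge\frac1{c\,G\,\theta},\qquad 0<m_\pi=m_\sigma\le c\sqrt\theta .\tag{2}$$

*(iii) In the same range, $|\Pi_t(j)/\Pi_t(j')-1|\le c\,\theta$ for all $j,j'$.*

*(iv) On all of $[T_1,T_2]$, $|\chi_V|\le5/(2\mu^2G)$.*

Statement (iii) concerns propagation in time, which is what BLRS study. An effective mass $M$ read off from $\Pi_t\propto\cosh M(\tau-1/2T)$ obeys $|M^2|\le c\,\theta T^2$.

## 2. Binding of the $\bar qq$ states

### 2.1 The color interaction

Let $B_x$ and $\bar B_x$ be the sums of $\sigma_n$ over the even and the odd sites of column $x$. Separating the zero Matsubara frequency in (1) gives

$$S_{\rm mol}=h^2\sum_{x,y}C_{xy}B_x\bar B_y+h^2\!\!\sum_{n\ {\rm even},\,n'\,{\rm odd}}\!\!\Gamma_{nn'}\sigma_n\sigma_{n'},$$

$$h^2=\frac{4\mu^2G}{N_t^2T},\qquad C=(\mu^2-\Delta)^{-1},\qquad \Gamma_{nn'}=\sum_{\omega\ne0}e^{i\omega(\tau-\tau')}(\hat\omega^2+\mu^2-\Delta)^{-1}_{xy}.$$

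Here $\hat\omega=(2/a)|\sin(\omega a/2)|\ge4T$. The random-walk series for the inverse gives $|\Gamma_{nn'}|\le(c/T^2)^{1+|x-y|}$. On $[T_1,T_2]$ we have $1/c\le h\le c$, while $a$, $\beta_p$ and $1/T^2$ are at most $c\kappa$.

Introduce a complex Gaussian field with expectation $E$ and covariance $E[\phi_x\bar\phi_y]=C_{xy}$. Replace the first term of $S_{\rm mol}$ by $h\sum_x(\phi_xB_x+\bar\phi_x\bar B_x)$. The integral over quarks and gluons is then a polynomial $Q(\phi,\bar\phi)$, and the partition function is $E[Q]$.

The coefficients of $Q$ are real, by the symmetry $U\to U^*$. A shift by one time step exchanges $\phi$ and $\bar\phi$, so $Q$ is real. It is also invariant under spatial translations, permutations of the axes and $\phi\to e^{i\varphi}\phi$. Define

$$D(x,y)=E[\phi_x\bar\phi_yQ]/E[Q],\qquad \chi=\sum_yD(0,y).$$

Two integrations by parts relate $D$ to the quark correlator:

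$$\frac{\hat\Pi(k)}T=\frac{(\hat k^2+\mu^2)^2\hat D(k)-(\hat k^2+\mu^2)}{2\mu^2G}.\tag{3}$$

**A single column.** Keep only the temporal hopping and the coupling to $\phi$, and put $t=\phi\bar\phi$. The quark determinant is $\det(A+\Omega+\Omega^\dagger)$, where $\Omega$ is the Polyakov loop and

$$A=2\cos N_t\xi,\qquad h^2t=-4\sin^2\xi .$$

The SU(3) average is the known result of one-dimensional QCD [15]:

$$P(t)=A^3-2A+2 .$$

The last term is the baryon and antibaryon. The polynomial $P$ has degree $d=3N_t/2$, leading coefficient $h^{2d}$ and $P(0)=6$. Moreover,

$$\lambda\equiv P'(0)/P(0)=\tfrac5{12}N_t^2h^2=\mu^2T_0/T .$$

The baryons move roots of $P$ off the real axis, and we need to know how far. The cubic $A^3-2A+2$ has one real root, in $(-1.8,-1.7)$. This gives real $\xi$ and negative $t$.

The sum and product of the roots show that the other two have $0.85<{\rm Re}\,A<0.9$ and $|{\rm Im}\,A|<0.68$. Write them as $A=2\cos(\vartheta_1+i\vartheta_2)$ with $0<\vartheta_1<\pi$. Then $0<\cos\vartheta_1<0.45$, so $\pi/3<\vartheta_1<\pi/2$. Also $|\vartheta_2|\le\sinh|\vartheta_2|<0.68/\sqrt3<0.4$.

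The corresponding values $\xi=(\vartheta_1+i\vartheta_2+2\pi j)/N_t$ have real part at distance at least $\vartheta_1/N_t$ from $\pi\mathbb Z$. Therefore

$$|\tan\arg\sin\xi|=|\cot{\rm Re}\,\xi\;\tanh{\rm Im}\,\xi|\le|\vartheta_2|/\vartheta_1<0.39<\tan(\pi/8).$$

All roots thus satisfy $|\arg(-t)|<\pi/4$. Equivalently, $P/6$ is a product of factors $1+b_1t+b_2t^2$ with $b_1>0$ and $0\le2b_2\le b_1^2$.

This has two consequences. First, coefficient by coefficient,

$$0\le P'(t)\le\lambda P(t),\tag{4}$$

since $b_1+2b_2t\le b_1(1+b_1t+b_2t^2)$ in that sense and the $b_1$ add up to $\lambda$. Second, with $s=t+t'$ and $p=tt'$, the product of two copies of a factor is

$$1+b_1s+b_2s^2+(b_1^2-2b_2)p+b_1b_2sp+b_2^2p^2 .$$

Hence

$$R\equiv P(t)P(t')\ \text{ has nonnegative coefficients in } s \text{ and } p.\tag{5}$$

**Clusters of columns.** Write the rest of the weight as a product of factors $1+F$, each with a connected support $Y\subset\Lambda$. There are three kinds:

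- one for each spatial bond, containing its hopping terms and temporal plaquettes;
- one for each spatial plaquette, at all times;
- one for each unordered pair $\{x,y\}$, including $x=y$, containing its $\Gamma$ vertices. Its support is a fixed shortest path from $x$ to $y$.

Expand the product and group overlapping supports. The integrals factorize, and

$$Q=\sum_{\{X\}\ {\rm disjoint}}\ \prod_X\zeta_X\prod_{x\ {\rm uncovered}}P(t_x),\tag{6}$$

where each $X$ is connected. Like $Q$, each $\zeta_X$ is real and has real coefficients, but these can have either sign. We write $Q_{\Lambda'}$ for (6) restricted to $\Lambda'\subset\Lambda$, and $P_X=\prod_{x\in X}P(t_x)$.

*Every monomial of $\zeta_X$ can be completed to $\prod_{x\in X}t_x^d$ by multiplying it with pairs $\phi_x\bar\phi_y$, $x,y\in X$.* We call these its missing pairs.

To see this, note that a column has $d$ Grassmann pairs on even sites and $d$ on odd sites. Those not used by hopping or by $\Gamma$ each supply one $\phi$ or $\bar\phi$. A $\Gamma$ vertex removes one pair $\phi_x\bar\phi_y$. The hopping terms enter and leave each site equally often, so they form closed loops, which have even length. Every second link of each loop gives a list of neighboring even–odd pairs that occupies each site as often as the loops do. These are the remaining missing pairs, and they have $|x-y|\le1$.

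Let $\ell$ be the sum of $|x-y|$ over the missing pairs of a term, and fix $K=14$. Then

$$\sum_{\text{terms of }\zeta_X}|{\rm coefficient}|\;K^{\ell}\le(c\kappa^{1/8})^{|X|}.\tag{7}$$

Indeed, let $\|F\|$ be the sum of the moduli of the terms of $F$. Take suprema over the links, and give each $\Gamma$ vertex an extra weight $K^{|x-y|}$. The estimates above give $\|F\|\le(c\kappa)^{|Y|/4}$.

Only polynomially many supports of a given size contain a given column. So for small $\kappa$, the sum of $\kappa^{-|Y|/8}\|F\|$ over those supports is at most 1. The families of factors that cover $X$ then contribute at most $(e\kappa^{1/8})^{|X|}$. The column weights and the pairs from hopping cost a further $c^{|X|}$. This proves (7).

The derivative $T\partial_TF$ obeys the same estimate as $F$. Hence (7) also holds for $T\partial_T\zeta_X$.

### 2.2 The effect of the instanton molecules

The form factor satisfies $(6+\mu^2)C_{xy}=\delta_{xy}+\sum_{x'\sim x}C_{x'y}$, where $\sim$ denotes neighbors. Therefore

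$$C_{x'y}\le7C_{xy}\quad(x'\sim x),\qquad C_{xy}\ge7^{-1-|x-y|}.$$

Write $f\succeq0$ if $f$ is a polynomial with nonnegative coefficients in

$$\phi_x,\quad\bar\phi_x,\quad K\phi_y-\phi_x,\quad K\bar\phi_y-\bar\phi_x\quad(x\sim y),\qquad\phi_x\bar\phi_y-C_{xy}\quad(\text{all }x,y).\tag{8}$$

*If $f\succeq0$, then $E[f]\ge0$.* The linear forms in (8) have nonnegative covariances, because $K^2-14K\ge0$. The last expression in (8) is a normal-ordered product, which only removes self-contractions. So every term in Wick's theorem is nonnegative.

Write $f\preceq g$ for $g-f\succeq0$, and $|f|\preceq g$ for $g\pm f\succeq0$. These relations can be added, and multiplied by anything $\succeq0$. They include

$$\phi_x\preceq K\phi_y\quad(x\sim y),\qquad 1\preceq K^{1+|x-y|}\phi_x\bar\phi_y .\tag{9}$$

In words, the molecule vertex can move a meson leg, or supply a missing pair, at a bounded price.

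Use (9) to supply the missing pairs, of which there are at most $d|X|$. Since $P\succeq h^{2d}t^d$, eq. (7) gives

$$|\zeta_X|\preceq\gamma^{|X|}P_X,\qquad\gamma=c\kappa^{1/8}.\tag{10}$$

*Given $0<\delta\le\frac12$, for small $\kappa$ and all $x\in\Lambda'\subset\Lambda$,*

$$Q_{\Lambda'}\succeq0,\qquad\big|Q_{\Lambda'}-P_xQ_{\Lambda'\setminus x}\big|\preceq\delta\,P_xQ_{\Lambda'\setminus x}.\tag{11}$$

The proof is by induction on $|\Lambda'|$, starting from $Q_\emptyset=1$. The difference in (11) equals $\sum_{X\ni x}\zeta_XQ_{\Lambda'\setminus X}$. Applying (11) to smaller sets $|X|-1$ times gives

$$P_XQ_{\Lambda'\setminus X}\preceq2^{|X|-1}P_xQ_{\Lambda'\setminus x}.\tag{12}$$

At most $36^j$ connected sets of size $j$ contain $x$. So $\sum_{X\ni x}(2\gamma)^{|X|}\le\delta$ for small $\kappa$. This gives the second relation in (11), and the first follows.

In particular $E[Q]>0$ and $D\ge0$. The bound (10) also holds as an ordinary inequality at each value of $\phi$, because the degrees in $\phi_x$ and $\bar\phi_x$ are at most $d$. The same induction then gives $Q>0$ pointwise. Thus $\phi$ has a probability distribution, and $\hat D(k)\ge0$.

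### 2.3 The temperature dependence of the meson propagator

We now prove the central inequality. *For $T\in[T_1,T_2]$ and every $L$,*

$$|T\partial_TD(x,y)|\le c\sum_zD(x,z)D(z,y).\tag{13}$$

Take a second, independent copy of the theory, with field $\phi'$, and put

$$\phi=\frac{u+iv}{\sqrt2},\quad\phi'=\frac{u-iv}{\sqrt2},\quad\bar\phi=\frac{\bar u-i\bar v}{\sqrt2},\quad\bar\phi'=\frac{\bar u+i\bar v}{\sqrt2}.$$

Then $u$ and $v$ are independent complex Gaussian fields with covariance $C$. Define $\succeq$ by the expressions (8) for $u$ and for $v$. In these variables

$$s=u\bar u+v\bar v,\qquad p=\tfrac14(u^2+v^2)(\bar u^2+\bar v^2).$$

By (5), $R\succeq h^{4d}p^d\succeq0$.

Expand $Q^{(2)}=Q(\phi)Q(\phi')$ as in (6), grouping the factors of both copies together. Uncovered columns now carry $R$. The cluster weights $\Xi_X$ are real combinations of products $f=m(\phi)m'(\phi')$, where each monomial has missing pairs as above. They obey (7).

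Exchanging the copies sends $(v,\bar v)\to(-v,-\bar v)$. Write $f=f_e+if_o$, where the real polynomials $f_e$ and $f_o$ are even and odd under this exchange. Put $w_z=u_z\bar v_z+v_z\bar u_z$. We claim that for any $z\in X$,

$$|f_e|\preceq c^{|X|}K^\ell R_X,\qquad|f_o|\preceq c^{|X|}K^\ell\,w_zR_X .\tag{14}$$

If no pair is missing, $f=\prod_xp_x^d$ and the claim is clear. Otherwise expand $f$ into monomials in $u,v,\bar u,\bar v$. The moduli of their coefficients add up to at most $4^{d|X|}$. We treat each monomial in three steps.

1. Multiply by $u_x\bar u_y$ for every missing pair, using (9). If the total degrees in $v$ and in $\bar v$ are both odd, use $v_x\bar v_y$ for one of the pairs instead. Every column now has degree $2d$ in $(u,v)$ and degree $2d$ in $(\bar u,\bar v)$.

2. Take a spanning tree of $X$ rooted at $z$, and work inward from the leaves. If $v_x$ has odd degree, so does $u_x$, and both are present. The parent $y$ carries $u_y$ or $v_y$. Replace $v_xu_y$ by $u_xv_y$, or $u_xv_y$ by $v_xu_y$, at a cost $K^2$. This makes both degrees at $x$ even. Do the same for the barred fields.

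3. For a monomial of $f_e$, the degrees at $z$ are now even too, so the result is a term of $\prod_x(4p_x)^d$. For a monomial of $f_o$, exactly one of $v_z,\bar v_z$ has odd degree. Multiplying by $u_z\bar u_z$ turns it into $v_z\bar u_z$ or $u_z\bar v_z$ times such a term.

Together with $R\succeq h^{4d}p^d$, this proves (14).

The weights $\Xi_X$ are even under the exchange, so $|\Xi_X|\preceq\gamma^{|X|}R_X$ after enlarging the constant in $\gamma$. Hence (11) and (12) hold for $Q^{(2)}$, with $R$ in place of $P$.

Let $\mathcal D$ be $T\partial_T$ acting on the first copy minus $T\partial_T$ acting on the second. The product rule gives

$$\mathcal DQ^{(2)}=\sum_z(\mathcal DR_z)\,Q^{(2)}_{\Lambda\setminus z}+\sum_X(\mathcal D\Xi_X)\,Q^{(2)}_{\Lambda\setminus X}.$$

Both $\mathcal DR_z$ and $\mathcal D\Xi_X$ are odd under the exchange. The second bound in (14), with (7), (11) and (12), therefore yields

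$$\big|\mathcal DQ^{(2)}/i\big|\preceq c\sum_zw_z\,Q^{(2)}.\tag{15}$$

Since $C$ does not depend on $T$,

$$2\,T\partial_TD(x,y)=\frac{E\big[(\phi_x\bar\phi_y-\phi'_x\bar\phi'_y)\,\mathcal DQ^{(2)}\big]}{E[Q^{(2)}]},\qquad\phi_x\bar\phi_y-\phi'_x\bar\phi'_y=i(v_x\bar u_y-u_x\bar v_y).$$

By (15), the modulus of the left side is at most $c\sum_z\langle(v_x\bar u_y+u_x\bar v_y)w_z\rangle$, where $\langle\cdot\rangle$ is the average over both copies. In the original fields,

$$v_x\bar u_y+u_x\bar v_y=i(\phi'_x\bar\phi_y-\phi_x\bar\phi'_y),$$

and $w_z$ is the case $x=y=z$. Each copy has its own U(1) symmetry, so only the two neutral products survive:

$$\langle(v_x\bar u_y+u_x\bar v_y)\,w_z\rangle=2D(x,z)D(z,y).$$

This proves (13).

Now put $\chi_q=\sum_xe^{q|x|}D(0,x)$ for $q\ge0$. By the triangle inequality, (13) gives $|T\partial_T\chi_q|\le c\chi_q^2$. Thus, uniformly in $L$ and $q$,

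$$\big|\chi_q^{-1}(T)-\chi_q^{-1}(T')\big|\le c\,|\ln(T/T')| .\tag{16}$$

The inverse susceptibility cannot jump, however large the volume.

### 2.4 The resulting $\bar qq$ masses

**The symmetric phase at $T_2$.** Integration by parts gives

$$D(x,y)=C_{xy}+\sum_zC_{xz}\,E[\bar\phi_y\,\partial Q/\partial\bar\phi_z]/E[Q].\tag{17}$$

For a cluster monomial $m$, eq. (9) gives $\partial m/\partial\bar\phi_z\preceq dK\phi_zm$. Combining this with (4), (7), (11) and (12), for small $\kappa$,

$$\partial Q/\partial\bar\phi_z\preceq(\lambda+\delta)\phi_zP_zQ_{\Lambda\setminus z}\preceq\lambda'\phi_zQ,\qquad\lambda'=\frac{\lambda+\delta}{1-\delta}.$$

So $D\le C+\lambda'CD$, entry by entry. At $T_2$ we have $\lambda=\mu^2/(1+\alpha)$, and we choose $\delta$ so that $\lambda'<\mu^2$. The sum $\sum_xe^{q|x|}C_{0x}$ tends to $1/\mu^2$ as $q\to0$, uniformly in $L$. Hence $\chi_q(T_2)$ is bounded in $L$ for some $q>0$.

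**Long-range order at $T_1$.** Apply $C^{-1}$ to (17) and set $x=y$:

$$L^{-3}\sum_k(\hat k^2+\mu^2)\hat D(k)=1+N,\qquad N=E[\bar\phi_z\,\partial Q/\partial\bar\phi_z]/E[Q].\tag{18}$$

On the torus $C_{zz}\ge C_0$, so $t\succeq C_0$ and $P-P(0)\succeq\lambda C_0P(0)$. It follows that

$$tP'\succeq P-P(0)\succeq N_0P,\qquad N_0=\frac{\lambda C_0}{1+\lambda C_0}.$$

For small $\kappa$, the clusters change $\bar\phi_z\partial Q/\partial\bar\phi_z$ by at most $\delta P_zQ_{\Lambda\setminus z}$. Hence $N\ge(N_0-\delta)/(1+\delta)$. The definition of $T_1$ makes $N_0>\mu^2W$ there, and we choose $\delta$ so that this lower bound on $N$ also exceeds $\mu^2W$.

The Appendix establishes the infrared bound

$$0\le\hat D(k)\le1/\hat k^2\qquad(k\ne0).\tag{19}$$

Inserted in (18), it gives $\mu^2\chi/L^3\ge N-\mu^2W-o(1)$, which stays positive as $L\to\infty$. By (3), this is long-range order of $\bar\psi\psi$. Eqs. (3) and (19) at $\hat k^2=4$ also give statement (iv).

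**The critical temperature.** The functions $1/\chi(T)$ are bounded, since $\chi\ge1/\mu^2$ by (18) and (19) up to finite-size terms, or directly since $\chi\ge D(0,0)\ge1/K$ by (9). They are equicontinuous by (16). Along a subsequence they therefore converge uniformly to a Lipschitz function. This function vanishes at $T_1$ and is positive at $T_2$. Let $T_c$ be its largest zero. Then (16) gives

$$\chi(T)\ge1/(c\,\theta)\qquad(T_c<T\le T_2).\tag{20}$$

Since $\chi_\sigma=(\mu^2\chi-1)/2G$ by (3), this is the first half of (2).

Fix $T>T_c$. On $[T,T_2]$ the limit of $1/\chi$ is at least some $b>0$. Suppose that $\chi_{q_0}(T')$ is bounded in $L$ for some $q_0>0$ and some $T'$ in this interval. Convexity gives $\chi_q\le\chi+(q/q_0)\chi_{q_0}$ for $q\le q_0$. So $1/\chi_q(T')\ge b/2$ for small $q$ and large $L$.

By (16), $\chi_q$ then stays bounded over a further step $b/(4c)$ in $\ln T$. Starting at $T_2$, finitely many steps reach $T$. Thus $D$, and hence $\Pi$, decays exponentially. This completes (i).

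**The screening mass.** Take any infinite-volume limit of $D$ along the subsequence, at $T>T_c$. Let $D_\perp(j)$ be its sum over the plane $x_1=j$, and let $m$ be the decay rate of $D_\perp$. We use the spectral representation in the standard way [16].

By reflection positivity, the matrix $D_\perp(j+j'-1)$, $j,j'\ge1$, is positive semidefinite. Hence $D_\perp(j)=\int r^{j-1}d\varrho(r)$ for $j\ge1$, with $\varrho\ge0$ supported in $|r|\le e^{-m}$. For momentum $k$ along the axis, summing the Fourier series gives

$$\Phi(k)\equiv\hat D(k)-\hat D(\pi)=\int\frac{2(1-r)}{1+r}\,\frac{1+\cos k}{(1-r)^2+2r(1-\cos k)}\,d\varrho(r).$$

Choose $k$ with $1-\cos k=\min(\cosh m-1,\tfrac12)$. Then $2r(1-\cos k)\le(1-r)^2$ on the support, so $\Phi(k)\ge\frac38\Phi(0)$. With (19),

$$\chi\le\frac14+\frac4{3(1-\cos k)} .$$

For $\chi\ge3$ this forces $\cosh m-1<\frac12$, and then $m^2\le3/\chi$. By (20), $m\le c\sqrt\theta$.

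By (3), $\Pi$ decays at least as fast as $D$. Conversely, $D-C$ is proportional to $C\Pi C$. The two decay rates therefore agree once $m$ is below the decay rate of $C$. This proves (ii).

**The temporal correlator.** Repeat the expansion (6) with two insertions of $\sigma_n$. By chiral symmetry, one must be on an even site and one on an odd site.

Each cluster, and each uncovered column, is separately invariant under a shift by two time steps. Terms with the insertions in different components therefore do not depend on $j$.

If both insertions lie in one component $X$, its monomials have one more missing pair, of length less than $|X|$. By (7) and (9), its weight is bounded in the order $\preceq$ by $(c\gamma)^{|X|}P_X$, or by $cP_x$ for an uncovered column. Summing over $X$ and over the position of the second insertion with (11) and (12), we find

$$|\Pi_t(j)-\Pi_t(j')|\le c$$

uniformly in $L$ and $T$. The average of $\Pi_t$ over $j$ is $4T\chi_\sigma\ge1/(c\theta)$. This proves (iii).

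### 2.5 Comparison with lattice calculations

The sum of bubbles built from single columns has a massless pole at $\lambda=\mu^2$, that is, at $T_0$. Since $C_0=W-O(\mu)$, our bounds give

$$T_c=T_0\,[1+O(\mu)+O(\alpha)].$$

A bubble sum of the BLRS type thus locates the critical temperature correctly for a long-range vertex, once $\kappa$ is small enough. The vanishing of the masses needs no such limit.

If critical exponents exist, (2) says that those of the susceptibility and the mass are at least $1$ and $1/2$. The three-dimensional O(2) values, about $1.32$ and $0.67$, satisfy both bounds. Simulations of strongly coupled U(3) gauge theory favor that universality class [17].

The result establishes, for our action, the behavior that Kogut and Sinclair expected at strong four-Fermi coupling [5]. Their action differs from ours in the form factor and in using a rooted determinant. Some restriction on the couplings should be expected, because one unrooted staggered field has a first-order transition at weaker gauge coupling [18].

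Statement (iv) excludes a massless pole of nonzero residue in the local $\rho$ and $A_1$ correlators at $T_c$. This supports the main text of BLRS, where these mesons stay massive. It does not by itself bound their masses from below.

## 3. Conclusions

BLRS estimated that the $\pi$ and $\sigma$ masses fall continuously to zero at $T_c$. We have proved this, with a rate, in an SU(3) gauge theory that includes all gluon exchange, quark loops, baryons and meson fluctuations. The conclusion holds over a whole region of couplings.

Two ingredients are responsible. The Pauli principle makes the mesons in a column repel, and the baryons weaken this repulsion without reversing it, which is the content of (5). The finite range of the molecule vertex then lets this repulsion dominate every other term.

The limits of the result should be stated. It holds at fixed lattice spacing, with strong gauge and molecule couplings, and $\kappa_0$ is small and has not been evaluated. It does not reach the continuum, or the weaker gauge coupling of the physical plasma. The chiral group is the U(1) of one staggered field, and the vector and color-octet parts of the molecule vertex are omitted. We have proved order at $T_1$, but not that the condensate appears immediately below $T_c$. Real-time widths are not determined.

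## Appendix: Reflection positivity

We follow Osterwalder and Seiler [19] and Salmhofer and Seiler [8]. Represent the $\Gamma$ term by a complex Gaussian field $\omega_n$ with zero time average and kernel $\mu^2-\Delta-a^{-2}\Delta_4$. It couples to the quarks as $\phi$ does, with strength $h\sqrt{N_t}$.

Consider the reflection $x_1\to1-x_1$, written $n\to n^*$. Choose phases with $\eta_1=1$ and all other $\eta_\nu$ proportional to $(-1)^{x_1}$. Other choices differ by sign changes of $\psi$, so the argument applies to every axis.

Let $\Theta$ be antilinear and reverse the order of products, with

$$\Theta\psi_n=\bar\psi_{n^*},\quad\Theta\bar\psi_n=\psi_{n^*},\quad\Theta\phi_x=\bar\phi_{x^*},\quad\Theta\omega_n=\bar\omega_{n^*}.$$

It sends link matrix elements to the complex conjugates of the reflected ones. The reflection reverses $\epsilon_n$ and the transverse $\eta_\nu$. Hence $\Theta$ maps the action in one half of the torus to the action in the other half.

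Gauge-fix the links that cross the two cutting planes to 1. With antiperiodic boundary conditions, the hopping across either plane is $\bar\psi_n\Theta(\bar\psi_n)+\psi_n\Theta(\psi_n)$, summed over colors and boundary sites of one half. The crossing plaquettes, for $\beta\ge0$, and the crossing gradient terms of $\omega$ are also sums of terms $f\,\Theta f$ with nonnegative coefficients.

Products of such terms have the same form. Integrating over each half therefore expresses $Q$ as a nonnegative combination of terms $F\,\Theta F$, where $F$ depends on $\phi$ in one half only. The measure $d\nu=Q\prod_xe^{-\mu^2|\phi_x|^2}d^2\phi_x$ is thus reflection positive in every plane between sites.

For a translation-invariant measure $\nu$ with this property, Gaussian domination [14] applies. It states that $\exp\big(-\sum_{\langle xy\rangle}|\phi_x-\phi_y|^2\big)\,d\nu$ has $\hat D(k)\le1/\hat k^2$ for $k\ne0$. This last measure is the distribution of $\phi$, and it is itself reflection positive. Together with $Q>0$, this gives (19) and the positivity used in Section 2.4.
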